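\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{realization}{Realization Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{operation}[theorem]{Operation}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Polyhedral Embeddings of Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-complete to decide whether a cubic graph has a polyhedral embedding in some surface, or equivalently, whether it is the dual graph of a simplicial triangulation of a closed surface. This settles the cubic case of a problem whose NP-completeness for general graphs was proved by Mohar in 2001. We show that every formula in conjunctive normal form can be turned into a cubic graph of linear size whose polyhedral embeddings correspond bijectively to the satisfying assignments. It follows that counting polyhedral embeddings of cubic graphs is \#P-complete, that deciding whether a given one is unique is coNP-complete, and that the Exponential Time Hypothesis rules out a subexponential algorithm. We also show that the genus distribution of the polyhedral embeddings of a cubic graph can be prescribed arbitrarily, up to a shift. The proofs work with partial Wilson duals, represented by graph-encoded maps.
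\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Summary of main results}

A cellular embedding of a graph in a closed surface is \emph{polyhedral} if every face is bounded by a cycle, and any two of these cycles are disjoint or meet in a single vertex or a single edge. Here are seven questions about a connected simple cubic graph $G$.
\begin{enumerate}[label=(\arabic*)]\setlength{\itemsep}{0pt}
\item Does $G$ have a polyhedral embedding?
\item Does $G$ have an orientable polyhedral embedding?
\item Does $G$ have a nonorientable polyhedral embedding?
\item Is $G$ the dual (facet-ridge) graph of a simplicial complex that triangulates a closed surface?
\item Given a polyhedral embedding of $G$, is there a second one?
\item Given a nonorientable polyhedral embedding of $G$, is there an orientable one?
\item How many polyhedral embeddings does $G$ have?
\end{enumerate}
Mohar \cite{Mo01} proved that (1) and (2) are NP-complete when the degrees of $G$ are unrestricted. A cubic graph allows much less freedom. The rotation at each vertex is unique up to reversal, so the only decision is which edges to twist. To our knowledge the complexity of the cubic case has remained open.

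We show that the choice of twisted edges can express any Boolean formula.

\begin{realization}
Let $\varphi$ be a formula in conjunctive normal form with variables $x_1,\dots,x_n$, where $n\ge1$, and with $\ell$ occurrences of literals. In polynomial time we can construct a simple $3$-connected cubic graph $G$, with $O(n+\ell)$ vertices, whose polyhedral embeddings correspond bijectively to the satisfying assignments of $\varphi$. The embedding can be computed from the assignment in polynomial time. We may also require either one of the following.
\begin{enumerate}[label=\rm(\roman*)]\setlength{\itemsep}{0pt}
\item All polyhedral embeddings of $G$ lie in the same orientable surface.
\item A polyhedral embedding of $G$ is orientable if and only if $x_1$ is true in the corresponding assignment.
\end{enumerate}
\end{realization}

This determines the complexity of all seven questions.

\begin{thmA}
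Questions {\rm(1)--(6)} are NP-complete and question {\rm(7)} is \#P-complete, even for $3$-connected cubic graphs.
\end{thmA}

Since $G$ has linear size, we also learn that exhaustive search is likely to be optimal, apart from the constant in the exponent.

\begin{thmB}
For cubic graphs with $p$ vertices, each of the seven questions can be answered in time $2^{O(p)}$. None of them can be answered in time $2^{o(p)}$ unless the Exponential Time Hypothesis fails.
\end{thmB}

A small change in the construction lets us control the genus.

\begin{thmC}
Let $m_0,m_1,\dots,m_k$ be nonnegative integers with $m_0\ge1$. There are an integer $g$ and a simple $3$-connected cubic graph that has exactly $m_i$ polyhedral embeddings in the orientable surface of genus $g+i$, for $0\le i\le k$, and no other polyhedral embeddings.
\end{thmC}

After reviewing earlier work, we use Section \ref{sec:maps} to restate the problem in terms of regluing polygons. Section \ref{sec:forcing} shows how a triangulation can forbid the regluing of some edges, and can keep chosen corners at different vertices. Section \ref{sec:formulas} encodes formulas by such conditions and proves the Realization Theorem. Theorems A and B are derived in Section \ref{sec:complexity}, and Theorem C in Section \ref{sec:genus}. Section \ref{sec:conclusion} raises two further questions.

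The main tool is Theorem \ref{thm:triangulate}, which frees us from working with cubic graphs directly. With it, the gadgets can be specified by short formulas and checked by hand.

\subsection{Historical background}

Three lines of work are relevant. The first is the \emph{complexity of embedding problems}. Thomassen proved that it is NP-complete to decide whether a graph has genus at most a given number \cite{Th89}, and whether a graph triangulates some surface \cite{Th93}. He later extended the first of these results to cubic graphs \cite{Th97}. Mohar's theorem \cite{Mo01} on polyhedral embeddings answered a question of Robertson. It does not transfer to cubic graphs by the usual device of replacing each vertex with a cycle, because that device requires the rotation at the vertex to be chosen in advance. Brinkmann, Tucker, and Van Cleemput \cite{BTV21} gave a practical algorithm that lists the polyhedral embeddings of a cubic graph. They also showed that the number of genera in which a cubic graph has polyhedral embeddings is unbounded, a statement that Theorem C strengthens.

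The second is \emph{reconstruction from a dual graph}. Blind and Mani-Levitska \cite{BM87} proved that a simplicial polytope is determined by its facet-ridge graph. Kalai \cite{Ka88} found a short proof, Friedman \cite{Fr09} a polynomial-time algorithm, and Yang \cite{Ya24} an extension to shellable spheres. A triangulated surface need not be determined by its dual graph. Aguilar, Araujo-Pardo, and Garc\'{\i}a-Col\'{\i}n \cite{AAG19} found extra data that do determine it, and Wei{\ss} and Niemeyer \cite{WN24} studied the triangulated surfaces, not necessarily simplicial complexes, that have a given planar cubic dual graph. One local fact is well known: in a polyhedral embedding of a cubic graph, every induced cycle of length $3$ or $4$ bounds a face (see Mohar and Vodopivec \cite{MV06}). Our Lemma \ref{lem:force} is a dual version of this fact for maps whose faces need not be triangles.

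The third is the \emph{combinatorial description of twisting}. We use the graph-encoded maps of Lins \cite{Li82}, developed further by Bonnington and Little \cite{BL95}. Our regluing operation is the partial Wilson dual, one of the twisted duals of Ellis-Monaghan and Moffatt \cite{EMM12}, which refine the operators of Wilson \cite{Wi79}. The description of twisted duals by local changes in a graph-encoded map is given by Ellingham and Zha \cite{EZ17} and by Dunshee and Ellingham \cite{DE25}.

\section{Maps and Polyhedral Embeddings}\label{sec:maps}

\subsection{Graphs and embeddings}

Graphs are finite, and may have loops and parallel edges unless they are called simple. Embeddings are cellular, and two embeddings of a graph are regarded as equal if they have the same facial walks. We follow \cite{MT01} for rotation systems, edge signatures, and duality. We need two standard facts; see \cite[Section 5.5]{MT01} and \cite{BTV21}.

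\begin{lemma}\label{lem:standard}
Let $G$ be a connected simple cubic graph.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item An embedding of $G$ is polyhedral if and only if its dual graph is simple.
\item If $G$ has a polyhedral embedding then $G$ is $3$-connected.
\end{enumerate}
\end{lemma}

For example, $K_{3,3}$ has no polyhedral embedding. A simple graph with nine edges has at least five vertices, so the surface would have Euler characteristic at least $6-9+5=2$ and would be the sphere.

\subsection{Flags and gems}

We think of a map as a set of polygons whose sides are glued in pairs. A flag is one end of one side of a polygon.

Formally, a \emph{map} $M$ is a finite set of \emph{flags} with three fixed-point-free involutions $\sigma$, $\kappa$, and $\gamma$, such that $\sigma\gamma=\gamma\sigma$ and $\sigma\gamma$ has no fixed point. A \emph{side} is a pair $\{x,\sigma x\}$, a \emph{corner} is a pair $\{x,\kappa x\}$, and $\gamma$ records the gluing. The \emph{faces}, \emph{edges}, and \emph{vertices} are the orbits of
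\[
 \langle\sigma,\kappa\rangle,\qquad \langle\sigma,\gamma\rangle,\qquad \langle\kappa,\gamma\rangle,
\]
respectively. We write $E(M)$ and $V(M)$ for the sets of edges and vertices. In the \emph{graph of $M$}, the edge containing $x$ joins the vertex containing $x$ to the vertex containing $\sigma x$. In the \emph{dual graph of $M$}, it joins the face containing $x$ to the face containing $\gamma x$. Both graphs are embedded in the surface obtained by gluing the polygons, whose Euler characteristic we denote by $\chi(M)$. The embedding of the dual graph is denoted by $M^*$. Maps may be disconnected.

Put $\rho x=\sigma(\kappa x)$. If the face containing $x$ has \emph{degree} $q$, meaning that it has $q$ sides, then $x,\rho x,\dots,\rho^{q-1}x$ lie in its $q$ corners, in cyclic order. A \emph{triangulation} is a map all of whose faces have degree $3$.

The \emph{gem} (graph-encoded map) of $M$ is the cubic graph on the flags in which $x$ is joined to $\sigma x$, $\kappa x$, and $\gamma x$. Each vertex of $M$ is a cycle of the gem whose edges alternate between $\kappa$ and $\gamma$. A \emph{bipartite labeling} of $M$ is a function from the flags to $\mZ_2$ that changes value along every edge of the gem.

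\begin{theorem}[Lins \cite{Li82}]\label{thm:lins}
A map is orientable if and only if it has a bipartite labeling.
\end{theorem}

\subsection{Regluing edges}

Two sides can be glued in two ways. For $Z\subseteq E(M)$, let $M_Z$ be the map obtained by replacing $\gamma$ with $\sigma\gamma$ on the flags of the edges in $Z$. We say that these edges are \emph{reglued}. The map $M_Z$ is the partial Wilson dual of $M$ with respect to $Z$; see \cite[Section 2.4]{DE25}. It has the same sides, corners, edges, faces, components, and dual graph as $M$, but its vertices may be different. The embedding $(M_Z)^*$ arises from $M^*$ by changing the signatures of the edges in $Z$. We write $x\sim_Z y$ if the flags $x$ and $y$ lie in the same vertex of $M_Z$.

\begin{definition}
A set $Z\subseteq E(M)$ is \emph{admissible} for $M$ if the graph of $M_Z$ is simple. If $P$ is a set of pairs of distinct flags, then $Z$ is \emph{$P$-admissible} if it is admissible and $x\not\sim_Z y$ for all $\{x,y\}\in P$.
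\end{definition}

\begin{proposition}\label{prop:dual}
Let $T$ be a connected triangulation with more than two faces, and let $G$ be its dual graph.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item If $Z$ is admissible for $T$, then $G$ is simple and $T_Z$ is a simplicial complex.
\item If $G$ is simple, then $Z\mapsto(T_Z)^*$ is a bijection from the admissible sets of $T$ to the polyhedral embeddings of $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The graph of $T_Z$ has no loops, so each face is bounded by a $3$-cycle. Hence $G$ has no loops. Two faces that share two edges have the same three vertices. Two faces with the same three vertices share all three edges, since the graph is simple, and so they form a whole component. This is excluded, and both statements follow.

(b) Describe $T^*$ by a rotation system and edge signatures. The two rotations at a vertex of degree $3$ are reverses of each other. So every embedding of $G$ can be described with the same rotation system, and equals $(T_Z)^*$ for some $Z$. The facial walks through an edge $e$ match the two other edges at one end of $e$ with the two other edges at its other end. Which of the two matchings occurs is determined by whether $e\in Z$. Thus different sets give different embeddings. Now apply Lemma \ref{lem:standard}(a).
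\end{proof}

In particular, questions (1) and (4) always have the same answer.

\section{Forcing Edges and Separating Flags}\label{sec:forcing}

In this section we show that the $P$-admissible sets of a map are the admissible sets of a larger triangulation. We exclude some degenerate maps. Call a map \emph{proper} if every face has degree at least $3$, the two flags of each corner lie in different edges, and every component has at least three edges.

\subsection{Adding a vertex}

We use just one operation, which joins a new vertex to a list of corners. The corners need not lie in the same face.

\begin{operation}\label{op:add}
Let $a_1,\dots,a_d$, where $d\ge2$, be flags in $d$ different corners of a map $M$, and let $b_i=\kappa a_i$. Subscripts are taken modulo $d$. For each $i$ add a \emph{new edge} $e_i=\{a_i',b_i',a_i'',b_i''\}$, with
\[
 \sigma a_i'=a_i'',\qquad \sigma b_i'=b_i'',\qquad \gamma a_i'=b_i',\qquad \gamma a_i''=b_i''.
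\]
Replace the corners $\{a_i,b_i\}$ by the corners
\[
 \{a_i,a_i'\},\qquad \{b_i,b_i'\},\qquad \{b_i'',a_{i+1}''\}\qquad(1\le i\le d).
\]
The resulting map is denoted by $M+(a_1,\dots,a_d)$.
\end{operation}

Suppose that $x$ lies in a face of degree $q$ and $a_i=\rho^{k_i}x$, where $k_1<\dots<k_d<k_{d+1}=k_1+q$. Then the operation simply places a vertex inside this face. It divides the face into $d$ faces, of degrees $k_{i+1}-k_i+2$, each having exactly one corner at the new vertex.

\begin{lemma}\label{lem:add}
Let $M$ be proper, let $M'=M+(a_1,\dots,a_d)$, and let $Z\subseteq E(M)$.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item $M'$ is proper. Its components arise from those of $M$ by merging the ones that contain $a_1,\dots,a_d$.
\item The relation $\sim_Z$ on the flags of $M$ is the same in $M$ and in $M'$. The graph of $M'_Z$ is the graph of $M_Z$ together with one new vertex, which is joined by $e_i$ to the vertex containing $a_i$, for each $i$.
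\item The restrictions of the bipartite labelings of $M'_Z$ to the flags of $M$ are exactly the bipartite labelings of $M_Z$ that are constant on $\{a_1,\dots,a_d\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A face of $M'$ is either a face of $M$, or contains at least two new sides and one old side. The flags of each new corner lie in different edges because $d\ge2$. The statement about components is immediate.

(b) In the gem of $M_Z$, each $\kappa$-edge $a_ib_i$ is replaced by the path $a_ia_i'b_i'b_i$, whose edges are of types $\kappa,\gamma,\kappa$. The remaining new flags $a_i''$, $b_i''$ form a single orbit of $\langle\kappa,\gamma\rangle$.

(c) The new edges of the gem, other than the corners $\{b_i'',a_{i+1}''\}$, require exactly that $a_i,b_i',a_i''$ have one label and $b_i,a_i',b_i''$ have the other. The corner $\{b_i'',a_{i+1}''\}$ then requires that $a_i$ and $a_{i+1}$ have the same label.
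\end{proof}

Lemma \ref{lem:add} concerns only sets of old edges. In three situations, the new edges can never be reglued.

\begin{lemma}\label{lem:force}
Let $M$ be proper and let $M'=M+(a_1,\dots,a_d)$. Suppose that, in $M$, either
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item $d\in\{2,3\}$ and $a_2=\rho a_1$, or
\item $d=4$ and $a_{i+1}=\rho a_i$ for all $i$ modulo $4$.
\end{enumerate}
Then the admissible sets of $M'$ are exactly the admissible sets $Z$ of $M$ for which $a_1,\dots,a_d$ lie in $d$ different vertices of $M_Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:add}(b), it is enough to show that an admissible set $Z$ of $M'$ contains no new edge. Suppose that it contains one.

Let $z_i$ be the vertex of $M'_Z$ containing the corner $\{b_i'',a_{i+1}''\}$. If $e_i\notin Z$, then $a_i''$ is glued to $b_i''$, so $z_{i-1}=z_i$. If $e_i\in Z$, then $a_i''$ is glued to $b_i'$, and $b_i''$ to $a_i'$. In that case
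\begin{equation}\label{eq:reglued}
 e_i\text{ joins }z_{i-1}\text{ to }z_i,\qquad b_i\in z_{i-1},\qquad a_i\in z_i.
\end{equation}
Hence the new edges in $Z$, taken in cyclic order, form a closed trail $K$ in the graph of $M'_Z$. This graph is simple, so $K$ has length $3$ or $4$.

Let $f_i$ be the old edge containing $b_i$. If $a_{i+1}=\rho a_i$ in $M$, then $\sigma b_i=a_{i+1}$. If in addition $e_i,e_{i+1}\in Z$, then \eqref{eq:reglued} shows that
\begin{equation}\label{eq:chord}
 f_i\text{ joins }z_{i-1}\text{ to }z_{i+1}.
\end{equation}

Suppose that $K$ has length $3$. Then \eqref{eq:chord} applies for some $i$: in case (a) we take $i=1$, and in case (b) any three of the four new edges include two consecutive ones. The edge of $K$ other than $e_i$ and $e_{i+1}$ also joins $z_{i-1}$ to $z_{i+1}$. It is new and $f_i$ is old, so we have two parallel edges, a contradiction.

So $K$ has length $4$, we are in case (b), and \eqref{eq:chord} applies for all $i$. Thus $f_1$ and $f_3$ both join $z_2$ to $z_4$, while $f_2$ and $f_4$ both join $z_1$ to $z_3$. Therefore $f_1=f_3$ and $f_2=f_4$. The face of $M$ containing $a_1$ is then a whole component with at most two edges, although $M$ is proper.
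\end{proof}

To \emph{add an ear at $x$} means to form $M+(x,\rho x)$. This replaces the face of degree $q$ containing $x$ by a triangle and a face of degree $q+1$. In the new map, $x$ lies in the larger face and $\rho x$ lies in the new vertex. In the old map, the vertices containing $x$ and $\rho x$ are the ends of an edge, whichever edges are reglued. So Lemma \ref{lem:force} gives the following.

\begin{observation}\label{obs:ear}
Adding an ear to a proper map does not change its family of admissible sets.
\end{observation}

\subsection{Completion to a triangulation}

\begin{theorem}\label{thm:triangulate}
Let $M$ be a proper map and $P$ a set of pairs of distinct flags of $M$. In polynomial time we can construct a triangulation $T$, with $E(M)\subseteq E(T)$ and $|E(T)|=O(|E(M)|+|P|)$, that has the following properties.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item The admissible sets of $T$ are exactly the $P$-admissible sets of $M$.
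\item If the gem of $M$ becomes connected when the pairs in $P$ are added as edges, then $T$ is connected.
\item For $Z\subseteq E(M)$, the map $T_Z$ is orientable if and only if $M_Z$ has a bipartite labeling that is constant on each pair in $P$.
\item The number $\chi(T_Z)-|V(M_Z)|$ is the same for all $Z\subseteq E(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Operation \ref{op:add} repeatedly, always in a situation covered by Lemma \ref{lem:force}. So the current map is always proper, and its admissible sets are subsets of $E(M)$. By Lemma \ref{lem:add}(b), a vertex that we add stays distinct from all other vertices, whichever edges of $M$ are reglued. The symbol $\rho$ always refers to the current map. There are three stages.

\smallskip
\emph{Stage 1: the pairs.} For each $\{x,y\}\in P$ in turn, add an ear at $x$, and then add a vertex using the list $(x,\rho x,y)$. After the ear is added, $\kappa x$ and both flags of the corner containing $\rho x$ are new, so the three flags in the list lie in different corners. The flag $\rho x$ lies in the vertex of the ear, which contains neither $x$ nor $y$. By Observation \ref{obs:ear} and Lemma \ref{lem:force}(a), the effect of these two steps is to discard exactly the admissible sets $Z$ with $x\sim_Z y$. At the end of this stage, the admissible sets are the $P$-admissible sets of $M$.

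\smallskip
\emph{Stage 2: faces of degree at least $5$.} We treat these faces one at a time. First add an ear in the face. We now have a face $F$ of some degree $q\ge5$, with a flag $u$ that satisfies the following condition:
\begin{quote}
$u$ lies in an added vertex, and this vertex contains only one corner of $F$.
\end{quote}
Add a vertex using the list $(\rho^2u,\rho^3u,u)$. For every admissible set, the first two flags lie in different vertices, because these vertices are the ends of an edge. The flag $u$ lies in a third vertex, by the condition. So by Lemma \ref{lem:force}(a) the admissible sets do not change. The face $F$ is divided into faces of degrees $3$, $q-1$, and $4$. The face of degree $q-1$ has just one corner at the newest vertex, so it has a flag satisfying the condition. We repeat the step, without adding further ears, until this face has degree $4$.

\smallskip
\emph{Stage 3: faces of degree $4$.} In each such face choose a flag $u$, and add a vertex using the list $(u,\rho u,\rho^2u,\rho^3u)$. For every admissible set, the face was bounded by a closed walk of length $4$ in a simple graph. Consecutive edges of this walk are different, since the map is proper. So the walk is a cycle, and by Lemma \ref{lem:force}(b) the admissible sets do not change.

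\smallskip
The result is a triangulation $T$ satisfying (a). Stage 1 adds $5|P|$ edges. For each face of degree $q$ present after Stage 1, the later stages add $O(q)$ edges. This gives the bound on $|E(T)|$.

Part (b) follows from Lemma \ref{lem:add}(a). A bipartite labeling is constant on each orbit of $\rho$. So the only conditions imposed by Lemma \ref{lem:add}(c) are that $x$ and $y$ have the same label for each $\{x,y\}\in P$, and (c) follows from Theorem \ref{thm:lins}. Finally, $|V(T_Z)|-|V(M_Z)|$ is the number of added vertices, and the numbers of edges and faces of $T_Z$ do not depend on $Z$. This proves (d).
\end{proof}

\section{Encoding Formulas}\label{sec:formulas}

It now suffices to find a proper map and a set $P$ whose $P$-admissible sets represent the satisfying assignments of a formula.

\subsection{Switches}

Each variable will be represented by a map with three black faces and many white triangles. It is a cyclic voltage construction, in the sense of \cite{GT87}. Its dual graph is bipartite, so regluing all edges preserves orientability. This is the familiar fact that the Petrie dual of a bipartite orientable embedding is orientable \cite{Wi79,EMM12}.

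Let $N\ge7$ be coprime to $6$, and put
\[
 (d_0,d_1,d_2)=(1,2,-3),\qquad (p_0,p_1,p_2)=(0,1,3),
\]
so that $p_{j+1}=p_j+d_j$ for all $j\in\mZ_3$. The \emph{switch of order $N$} has an edge $e(v,j)$ for each $v\in\mZ_N$ and $j\in\mZ_3$. This edge consists of two \emph{white} flags $t(v,j)$, $h(v,j)$ and two \emph{black} flags $\bar t(v,j)$, $\bar h(v,j)$. Within each edge,
\[
 \sigma t=h,\qquad \sigma\bar t=\bar h,\qquad \gamma t=\bar t,\qquad \gamma h=\bar h.
\]
The corners are
\[
 \{h(v,j),\,t(v,j+1)\}\qquad\text{and}\qquad\{\bar h(v,j),\,\bar t(v+d_j,j)\}.
\]
For each $v$, the white flags with first coordinate $v$ form a face, the \emph{white triangle $v$}. For each $j$, the black flags with second coordinate $j$ form a face of degree $N$.

Fix $j$. Suppose that either none or all of the edges $e(v,j)$ lie in $Z$, and put $\delta_j=1$ or $\delta_j=-1$, respectively. Passing from $h(v,j)$ across its edge, through a black corner, and across the next edge gives
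\begin{equation}\label{eq:black}
 h(v,j)\sim_Z t(v+\delta_jd_j,\,j).
\end{equation}
Indeed, the corner used is $\{\bar h(v,j),\bar t(v+d_j,j)\}$ if $\delta_j=1$, and $\{\bar t(v,j),\bar h(v-d_j,j)\}$ if $\delta_j=-1$.

The switch is in \emph{state $1$} if none of its edges are reglued, and in \emph{state $-1$} if all of them are.

\begin{lemma}\label{lem:switch}
In state $\delta\in\{1,-1\}$, the vertices of the switch can be numbered by $\mZ_N$ so that $t(v,j)$ lies in vertex $v+\delta p_j$ and $h(v,j)$ lies in vertex $v+\delta p_{j+1}$. The graph is simple, and two vertices are adjacent if and only if they differ by $\pm1$, $\pm2$, or $\pm3$.
\end{lemma}

\begin{proof}
Going around a vertex, we pass from one white flag to the next alternately by a white corner and by \eqref{eq:black}. Both steps preserve the stated numbers. Moreover, we meet a flag $t(\cdot,j)$ and a flag $h(\cdot,j)$ for every $j$. Only six white flags have any given number, so they all lie in one vertex.

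For fixed $j$, the edges $e(v,j)$ join $w$ to $w+\delta d_j$, once for each $w\in\mZ_N$. Since $N\ge7$, the six residues $\pm1,\pm2,\pm3$ are distinct and nonzero.
\end{proof}

\subsection{Splices}

Let $x$ and $y$ be two different white flags of type $t$. To \emph{splice} $x$ and $y$ means to replace the corners $\{x,\kappa x\}$ and $\{y,\kappa y\}$ by $\{x,\kappa y\}$ and $\{y,\kappa x\}$. Each white corner still consists of a flag of type $t$ and a flag of type $h$.

Consider a map obtained from disjoint switches by splices, with each switch in one of its two states. Label the flags of type $t$ with $0$ and those of type $h$ with $1$. Label the flags of types $\bar t,\bar h$ with $1,0$ in a switch in state $1$, and with $0,1$ in a switch in state $-1$. This is a bipartite labeling, which we call \emph{standard}.

\begin{observation}\label{obs:splice}
In such a map, splicing $x$ and $y$ merges their vertices if these are different, and splits their common vertex into two otherwise. No other vertex changes.
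\end{observation}

To see this, direct each $\langle\kappa,\gamma\rangle$-cycle of the gem so that its $\kappa$-edges go from label $1$ to label $0$. A splice exchanges the heads of two arcs. This joins two different directed cycles into one, and cuts a single directed cycle into two.

\subsection{The map of a formula}\label{ss:formula}

Let $\varphi$ be as in the Realization Theorem. We may assume that no clause is empty and that no variable appears twice in a clause. We write an assignment as $\eps=(\eps_1,\dots,\eps_n)\in\{1,-1\}^n$, where $1$ means true.

Suppose that $x_i$ has $k_i$ occurrences, and number them $1,\dots,k_i$. Take disjoint switches $S_1,\dots,S_n$, where $S_i$ has order $12k_i+7$. A subscript $i$ indicates a flag or edge of $S_i$. Let $Z(\eps)$ be the set of edges of those $S_i$ with $\eps_i=-1$, so that regluing $Z(\eps)$ puts each $S_i$ in state $\eps_i$.

Consider occurrence number $r$ of $x_i$, and let $\eta\in\{1,-1\}$ be the value of $x_i$ that makes this literal false. The \emph{entry} and \emph{exit} of the occurrence are the flags
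\[
 t_i(8r,0)\qquad\text{and}\qquad t_i(8r-\eta,1).
\]
By Lemma \ref{lem:switch}, in state $\eps_i$ they lie in the vertices $8r$ and $8r-\eta+\eps_i$ of $S_i$. We call these vertices \emph{ports} of the clause containing the occurrence.

\begin{observation}\label{obs:ports}
The following hold in $S_i$, in either state.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item The entry and exit of an occurrence lie in the same vertex if and only if the literal is false.
\item The ports of occurrence $r$ lie between $8r-2$ and $8r+2$. Hence ports of different clauses are distinct and nonadjacent, and vertex $0$ is not a port.
\item All entries and exits lie in different white triangles, numbered between $7$ and $8k_i+1$. None lies in one of the white triangles $-6,-5,\dots,6$.
\end{enumerate}
\end{observation}

For each clause $L_1\vee\dots\vee L_q$ and each $s<q$, splice the exit of $L_s$ with the entry of $L_{s+1}$. Call the resulting map $M$. Each splice turns two white triangles into a hexagon, and each edge has one white side and one black side. So $M$ is proper. Let $P$ consist of the following pairs.
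\begin{enumerate}[label=(P\arabic*),leftmargin=3.5em]\setlength{\itemsep}{0pt}
\item $\{h_i(v,j),\,h_i(v+d_j,j)\}$, for all $i$, $v$, and $j$.
\item $\{t_i(0,0),\,t_i(u,0)\}$, for all $i$ and all $u\in\{\pm2,\pm4,\pm6\}$.
\item $\{t_i(0,0),\,t_{i+1}(0,0)\}$, for $1\le i<n$.
\item The entry of $L_1$ and the exit of $L_q$, for each clause $L_1\vee\dots\vee L_q$.
\end{enumerate}
The pairs (P1) and (P2) force each switch into one of its two states, the pairs (P3) ensure connectedness, and the pairs (P4) test the clauses.

\begin{lemma}\label{lem:states}
If $Z\subseteq E(M)$ and $x\not\sim_Z y$ for every pair $\{x,y\}$ in {\rm(P1)} and {\rm(P2)}, then $Z=Z(\eps)$ for some assignment $\eps$.
\end{lemma}

\begin{proof}
Fix a switch and omit its subscript. Suppose that $e(v,j)\notin Z$ and $e(v+d_j,j)\in Z$. Then
\[
 h(v,j)\sim_Z\bar h(v,j)\sim_Z\bar t(v+d_j,j)\sim_Z h(v+d_j,j),
\]
contrary to (P1). Since $d_j$ generates $\mZ_N$, it follows that for each $j$ either none or all of the edges $e(v,j)$ lie in $Z$. Define $\delta_j$ as before. Splices do not affect black corners, so \eqref{eq:black} holds.

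If the white triangle $v-\delta_jd_j$ has not been spliced, then
\[
 t(v,j)\sim_Z h(v-\delta_jd_j,\,j)\sim_Z t(v-\delta_jd_j,\,j+1).
\]
By Observation \ref{obs:ports}(c), we may apply this three times starting from $t(0,0)$. We obtain $t(0,0)\sim_Z t(u,0)$, where
\[
 u=-\delta_0-2\delta_1+3\delta_2\in\{0,\pm2,\pm4,\pm6\}.
\]
Now (P2) gives $u=0$, which means that $\delta_0=\delta_1=\delta_2$.
\end{proof}

To show that the sets $Z(\eps)$ are admissible we use the following criterion.

\begin{lemma}\label{lem:simple}
Fix an assignment, and take the disjoint union of the graphs of the switches in the corresponding states. Identify its vertices in classes, subject to these conditions.
\begin{enumerate}[label=\rm(\alph*)]\setlength{\itemsep}{0pt}
\item Each class with more than one vertex consists of ports of a single clause.
\item No class contains two vertices of the same switch.
\item For each clause and each two switches, at most one class of ports of that clause meets both switches.
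\end{enumerate}
Then the resulting graph is simple.
\end{lemma}

\begin{proof}
By (b) and Lemma \ref{lem:switch}, there are no loops, and no two edges of one switch are parallel. Suppose that edges of two different switches join the same two classes. Both classes meet both switches. By (a) and (c), they consist of ports of two different clauses. But such ports are nonadjacent, by Observation \ref{obs:ports}(b).
\end{proof}

\begin{proposition}\label{prop:formula}
The $P$-admissible sets of $M$ are exactly the sets $Z(\eps)$ for which $\eps$ satisfies $\varphi$. The number of vertices of $M_{Z(\eps)}$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:states} we need only consider $Z=Z(\eps)$. For a clause $L_1\vee\dots\vee L_q$, let $u_s$ and $w_s$ be the vertices containing the entry and exit of $L_s$ before any splicing. Consider the sequence
\[
 u_1,w_1,u_2,w_2,\dots,u_q,w_q.
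\]
The literals belong to different switches, so the only possible repetitions are $u_s=w_s$. Such a repetition occurs exactly when $L_s$ is false. The sequences of different clauses are disjoint.

If we perform the splices of the clause from left to right, each one involves two different vertices. By Observation \ref{obs:splice} it identifies $w_s$ with $u_{s+1}$. So every splice reduces the number of vertices by one, which proves the second statement.

The resulting classes of ports are the intervals obtained by cutting the sequence between $u_s$ and $w_s$ for each true literal $L_s$. Conditions (a) and (b) of Lemma \ref{lem:simple} follow. A class that meets the switches of $L_s$ and $L_{s'}$, where $s<s'$, must contain $w_s$, and this gives (c). Thus $Z$ is admissible.

By Lemma \ref{lem:switch}, the flags of a pair in (P1) or (P2) lie in different vertices of one switch, and such vertices are not identified. The flags of a pair in (P3) lie in different vertices that are not ports. Finally, $u_1$ and $w_q$ lie in different classes if and only if some $L_s$ is true. So $Z$ is $P$-admissible if and only if $\eps$ satisfies every clause.
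\end{proof}

\subsection{Proof of the Realization Theorem}

\begin{proof}
We first obtain a graph with property (i). Apply Theorem \ref{thm:triangulate} to $M$ and $P$, both of which have size $O(n+\ell)$. Let $T$ be the resulting triangulation and $G$ its dual graph, which is cubic and has $O(n+\ell)$ vertices.

Every edge of $S_i$ lies on one of its three black faces, and these faces all meet the unspliced white triangle $0$. So the flags of $S_i$ lie in one component of $M$. By (P3) and Theorem \ref{thm:triangulate}(b), $T$ is connected. It has at least $21$ edges, and hence more than two faces. By Theorem \ref{thm:triangulate}(a) and Proposition \ref{prop:formula}, its admissible sets are the sets $Z(\eps)$ for which $\eps$ satisfies $\varphi$.

If $G$ is not simple, or not $3$-connected, then $T$ has no admissible set, by Proposition \ref{prop:dual} and Lemma \ref{lem:standard}(b). In that case $\varphi$ is unsatisfiable, and we output $K_{3,3}$. Otherwise we output $G$, and Proposition \ref{prop:dual}(b) shows that
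\[
 \eps\longmapsto (T_{Z(\eps)})^*
\]
is the required bijection. It can clearly be computed in polynomial time.

Each pair in $P$ consists of two flags of type $t$ or two flags of type $h$, so the standard labeling is constant on it. By Theorem \ref{thm:triangulate}(c), every $T_{Z(\eps)}$ is orientable. By Theorem \ref{thm:triangulate}(d) and Proposition \ref{prop:formula}, these maps all have the same Euler characteristic. This proves (i).

For (ii), repeat the construction with the extra pair $\{t_1(0,0),\bar h_1(1,0)\}$ in $P$. The first flag lies in vertex $0$ of $S_1$. The second lies in vertex $2$ if $\eps_1=1$, and in vertex $1$ if $\eps_1=-1$. So the $P$-admissible sets are unchanged. The standard labeling is constant on the new pair exactly when $\eps_1=1$. The two flags lie in one component of $M$, so the same is true of every bipartite labeling of $M_{Z(\eps)}$. By Theorem \ref{thm:triangulate}(c), $T_{Z(\eps)}$ is orientable if and only if $x_1$ is true.
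\end{proof}

\section{Complexity of the Seven Questions}\label{sec:complexity}

We use three known facts about formulas with at most three literals in each clause. Satisfiability is NP-complete. Counting satisfying assignments is \#P-complete \cite{Va79}. And under the Exponential Time Hypothesis, satisfiability cannot be decided in time $2^{o(n+\ell)}$, by the sparsification lemma of Impagliazzo, Paturi, and Zane \cite{IPZ01}.

\begin{proof}[Proof of Theorems A and B]
Let $G$ be a connected simple cubic graph with $p$ vertices, and let $T$ be the dual of any embedding of $G$. By Proposition \ref{prop:dual}, the polyhedral embeddings of $G$ correspond to the admissible sets among the $2^{3p/2}$ subsets of $E(T)$. Admissibility and orientability can be tested in polynomial time. So (1)--(6) are in NP, (7) is in \#P, and all seven can be answered in time $2^{O(p)}$.

For the lower bounds, let $\varphi$ be a formula with at most three literals in each clause. Version (i) of the Realization Theorem reduces its satisfiability to each of (1), (2), and (4). It also reduces counting its satisfying assignments to (7).

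Now rename the variables of $\varphi$ as $x_2,\dots,x_{n+1}$. Version (ii), applied to $\varphi\wedge\neg x_1$, gives a reduction to (3). For (5) and (6), apply version (ii) to
\[
 \bigwedge_{C\text{ a clause of }\varphi}(\neg x_1\vee C)\ \wedge\ \bigwedge_{i=2}^{n+1}(x_1\vee\neg x_i).
\]
The assignment making every variable false satisfies this formula. It provides a nonorientable polyhedral embedding, which we include in the input. The other satisfying assignments are those that make $x_1$ true and satisfy $\varphi$, and their embeddings are orientable. So (5) and (6) have positive answers exactly when $\varphi$ is satisfiable.

In every case the graph is $3$-connected and has $O(n+\ell)$ vertices. Both theorems follow.
\end{proof}

In the last reduction, any second embedding lies in a different surface from the given one. So it is also coNP-hard to decide whether a simplicial surface is determined up to isomorphism, or even up to homeomorphism, by its dual graph.

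\section{Prescribed Genus Distributions}\label{sec:genus}

So far every splice has merged two vertices. If we close the chain of splices of a clause into a ring, then the last splice may split a vertex instead, and the genus comes to depend on the assignment.

\begin{proof}[Proof of Theorem C]
Every set of assignments is the set of solutions of some formula in conjunctive normal form. So, using extra variables to obtain the multiplicities, we can choose a formula $\varphi$ and $k$ disjoint triples of its variables with two properties. In every satisfying assignment, each triple is entirely true or entirely false. And for each $i$, exactly $m_i$ satisfying assignments have $i$ true triples.

For $1\le r\le k$, let $R_r$ be the disjunction of the variables in triple $r$. Construct $M$ and $P$ for $\varphi\wedge R_1\wedge\dots\wedge R_k$, as in Subsection \ref{ss:formula}. For each $r$, delete the pair (P4) of $R_r$ from $P$, and splice its two flags instead. Call the resulting map and set of pairs $M^\circ$ and $P^\circ$. By Observation \ref{obs:ports}(c), the map $M^\circ$ is proper and the proof of Lemma \ref{lem:states} applies to it unchanged.

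For any assignment, the extra splices affect only vertices formed from ports of the clauses $R_r$. Each pair in (P2) or (P3), and each remaining pair in (P4), has a flag outside these vertices. So the extra splices do not affect whether such a pair lies in one vertex. In particular, every $P^\circ$-admissible set is $Z(\eps)$ for an assignment $\eps$ satisfying $\varphi$.

Conversely, let $\eps$ satisfy $\varphi$, with $i$ true triples. We use the notation from the proof of Proposition \ref{prop:formula}. First perform the extra splices for the true triples. Each one merges two vertices, and leaves the ports of its clause in the three classes
\[
 \{w_1,u_2\},\qquad \{w_2,u_3\},\qquad \{w_3,u_1\}.
\]
The conditions of Lemma \ref{lem:simple} still hold. So the graph is simple, and no pair in (P1) lies in one vertex. For a false triple, all ports of its clause have already been merged, and the extra splice splits this vertex into two. Splitting a vertex creates no loops or parallel edges, and brings no two flags together. Hence $Z(\eps)$ is $P^\circ$-admissible, and
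\[
 |V(M^\circ_{Z(\eps)})|=|V(M_{Z(\eps)})|-i+(k-i).
\]

Apply Theorem \ref{thm:triangulate} to $M^\circ$ and $P^\circ$, obtaining $T$. As in the proof of the Realization Theorem, $T$ is connected and each $T_{Z(\eps)}$ is orientable. Since $m_0\ge1$, the dual graph $G$ of $T$ is simple and $3$-connected, and its polyhedral embeddings correspond bijectively to the satisfying assignments of $\varphi$. By Proposition \ref{prop:formula} and Theorem \ref{thm:triangulate}(d), we have $\chi(T_{Z(\eps)})=c-2i$ for a constant $c$. The genus of this embedding is therefore $g+i$, where $g=1-c/2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Two questions arise from the construction.

The first concerns short cycles. Stage 3 in the proof of Theorem \ref{thm:triangulate} creates many vertices of degree $4$, and hence many $4$-cycles in the cubic graph. Our proof that the added edges cannot be reglued depends on them. We do not know whether question (1) is NP-complete for cubic graphs of any fixed large girth, or for bipartite cubic graphs.

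The second concerns the shift $g$ in Theorem C. It cannot always be zero, since a planar graph has no polyhedral embedding in a surface other than the sphere \cite{MT01}. It would be interesting to know exactly which finite sets occur, without a shift, as the set of genera of the orientable polyhedral embeddings of a cubic graph.

\end{document}
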